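\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\id{\mathrm{id}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\OL}{\overline{\mathcal O}_L}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Topological characteristic factors at every point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasner, Huang, Shao, Weiss and Ye proved that, up to almost one to one extensions, the orbit closure of $(x,\ldots,x)$ under $T\times T^2\times\cdots\times T^d$ is saturated over the maximal pro-nilfactor for a generic point $x$ of a minimal system. We determine when the genericity can be removed.

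For linear forms $L_1,\ldots,L_d$ and minimal systems $(Y_i,T_i)$, pro-nilfactors are characteristic for the orbit $(T_i^{L_i(n)}y_i)_i$ of \emph{every} point exactly when the forms are pairwise independent, and the optimal step is the Gowers--Wolf true complexity. The original formulation, with almost one to one extensions, holds at every point exactly when the forms are partition regular. For $(n,2n,\ldots,dn)$, where both statements fail, we show that the $(d-1)$-step pro-nilfactor is characteristic at every point for the tuples $(px,p^2x,\ldots,p^dx)$, with $p$ in the enveloping semigroup. This gives infinite sumsets in return time sets. We also treat linear forms with polynomial shifts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with the known saturation theorems and two questions that they leave open. We then state our results and describe the proofs.

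\subsection{Backgrounds}

\subsubsection{Characteristic factors}
A \emph{system} $(X,T)$ is a homeomorphism of a compact metric space. For a minimal system and $s\in\N\cup\{\infty\}$, let $\pi_s:X\to X_s=X/\RP^{[s]}$ be the map onto the maximal $s$-step pro-nilfactor. A set $A$ is \emph{saturated} for a map $\phi$ if $A=\phi^{-1}(\phi(A))$. We write $x^{(d)}=(x,\ldots,x)$, $\phi^{(d)}=\phi\times\cdots\times\phi$ and $\tau_d=T\times T^2\times\cdots\times T^d$.

Topological characteristic factors were introduced by Glasner \cite{G94}. The central result is due to Glasner, Huang, Shao, Weiss and Ye \cite[Theorem A]{GHSWY}. Take $s=\infty$ in the O-diagram
\begin{equation}\label{diagram}
\begin{CD}
X @<{\sigma^*}<< X^*\\
@V{\pi_s}VV @VV{\pi^*}V\\
X_s @<{\tau^*}<< X_s^*
\end{CD}
\end{equation}
of minimal systems, in which $\sigma^*,\tau^*$ are almost one to one and $\pi^*$ is open. Their theorem says that the $\tau_d$-orbit closure of $x^{(d)}$ is $(\pi^*)^{(d)}$-saturated for all $x$ in a dense $G_\delta$ subset of $X^*$.

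Ye and Yu \cite{YY} showed that $s=d-1$ suffices. The theorem has been extended to polynomials \cite{Qiu,HSY23,YY}, to product systems \cite{QXYY,WY} and to finitely generated abelian groups \cite{Alv}, and there are versions along cubes \cite{CS,Alv}. Glasscock, Koutsogiannis, Le, Moreira, Richter and Robertson \cite{GKLMRR} and Kousek \cite{Kou} refined it in terms of return time sets. We use the formulation of \cite{GKLMRR}, which avoids the diagram: a configuration that occurs in the sets $\intt\pi_s(U_i)$ also occurs in the open sets $U_i$.

\subsubsection{Exceptional points}
In these theorems the base point is generic, or else we are free to translate it. For $\tau_d$ this is unavoidable, even in weakly mixing systems (Example \ref{horo}). In combinatorics, however, one is given a particular set
$$N(x,U)=\{n\in\Z:T^nx\in U\},$$
so the point $x$ cannot be chosen. Shao and Ye \cite{SY} showed that cubes in weakly mixing minimal systems behave well at every point. This suggests the following questions.

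\medskip
\noindent{\bf Question 1:} {\it For which linear patterns does saturation hold at every point, and over which pro-nilfactor?}

\medskip
\noindent{\bf Question 2:} {\it Is there a substitute for the $\tau_d$-orbit that is saturated at every point?}

\subsection{The main results}

Let $L=(L_1,\ldots,L_d)$ be non-zero linear forms $\Z^k\to\Z$, and let $(Y_i,T_i)$, $1\le i\le d$, be systems. The \emph{$L$-action} of $\Z^k$ on $\prod_iY_i$ is
$$n\cdot y=(T_1^{L_1(n)}y_1,\ldots,T_d^{L_d(n)}y_d).$$
We denote its orbit closures by $\OL(y)$. For $s\in\N$ consider the condition
\begin{equation}\label{GW}
L_i^{s+1}\notin\spn_\Q\{L_j^{s+1}:j\ne i\}.
\end{equation}
If the forms are pairwise linearly independent, it holds whenever $s\ge d-2$.

\medskip
\noindent{\bf Theorem A:} {\it Let $L_1,\ldots,L_d$ be pairwise linearly independent. For each $i$ let $s_i$ be either $\infty$ or a positive integer $s$ satisfying \eqref{GW}. Let $(Y_i,T_i)$ be minimal systems, let $y_i\in Y_i$ be arbitrary points, and let $U_i\subset Y_i$ be open. If there is $n\in\Z^k$ with
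$$T_i^{L_i(n)}\pi_{s_i}(y_i)\in\intt\pi_{s_i}(U_i)\qquad(1\le i\le d),$$
then there is $n'\in\Z^k$ with $T_i^{L_i(n')}y_i\in U_i$ for $1\le i\le d$. In particular, if the maps $\pi_{s_i}$ are open, then every orbit closure of the $L$-action is minimal and $\prod_i\pi_{s_i}$-saturated.

Both hypotheses are necessary. The statement fails if two of the forms are proportional, even with all $s_i=\infty$. It also fails if some finite $s_i$ violates \eqref{GW}.}
\medskip

For example, if the $Y_i$ are weakly mixing, then the $L$-action on $\prod_iY_i$ is minimal. So in a weakly mixing minimal system, every non-empty $N(x,U)$ with $U$ open contains non-trivial solutions of $a+b=3c$.

Condition \eqref{GW} is the true complexity criterion of Gowers and Wolf \cite{GW}, in the coordinatewise form of Hatami and Lovett \cite{HL}. See \cite{GT,Alt,Man} for its role in the theory of Gowers norms. We do not use those results.

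Next we ask when the theorem of \cite{GHSWY} holds word for word with the dense $G_\delta$ set replaced by all of $X^*$. Call $L$ \emph{partition regular} if for every finite colouring of $\Z\setminus\{0\}$ there is $n$ such that $L_1(n),\ldots,L_d(n)$ are non-zero and have the same colour.

\medskip
\noindent{\bf Theorem B:} {\it For distinct non-zero linear forms $L_1,\ldots,L_d$ the following are equivalent.
\begin{enumerate}
\item $L$ is partition regular.
\item For every minimal $(X,T)$ and every $x\in X^*$ in the O-diagram of $\pi_\infty$, the set $\OL(x^{(d)})$ is minimal and $(\pi^*)^{(d)}$-saturated.
\item Every minimal $(X,T)$ fits in some diagram \eqref{diagram} of minimal systems, with $s=\infty$ and $\sigma^*,\tau^*$ almost one to one, such that $\OL(x^{(d)})$ is $(\pi^*)^{(d)}$-saturated for every $x\in X^*$.
\end{enumerate}
In that case {\rm(2)} also holds for the O-diagram of $\pi_s$, for every $s\in\N$ such that $L_1^{s+1},\ldots,L_d^{s+1}$ are linearly independent.}
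\medskip

The forms $m,m+n,\ldots,m+dn$ are partition regular. From this special case one recovers \cite[Theorem A]{GHSWY}, with the sharp step $d-1$ (Corollary \ref{generic}). Theorem B also applies to Brauer's configuration $n,m,m+n,\ldots,m+dn$, and to every other Rado system.

To answer Question 2 we replace $T^{jn}$ by $p^j$, where $p$ ranges over the enveloping semigroup $E(X)$. Following Kra, Moreira, Richter and Robertson \cite{KMRR}, call $(x_0,\ldots,x_d)$ an \emph{Erd\H{o}s progression} if there are positive integers $g_1<g_2<\cdots$ with $T^{g_m}x_j\to x_{j+1}$ for $0\le j<d$. Let $B^{\oplus j}$ be the set of sums of $j$ distinct elements of $B$.

\medskip
\noindent{\bf Theorem C:} {\it Let $(X,T)$ be minimal, $d\ge2$, $x\in X$ arbitrary, and $U_1,\ldots,U_d\subset X$ open. Suppose that some $p\in E(X_{d-1})$, for instance some $p=T^n$, satisfies
$$p^j\pi_{d-1}(x)\in\intt\pi_{d-1}(U_j)\qquad(1\le j\le d).$$
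Then there is an Erd\H{o}s progression $(x,x_1,\ldots,x_d)$ with $x_j\in U_j$, and there is an infinite set $B\subset\N$ with $B^{\oplus j}\subset N(x,U_j)$ for $1\le j\le d$. In particular, if $\pi_{d-1}$ is open, then for every $x\in X$ the set
$$\overline{\{(px,p^2x,\ldots,p^dx):p\in E(X)\}}$$
is $\pi_{d-1}^{(d)}$-saturated. The step $d-1$ cannot be lowered.}
\medskip

The closest earlier results are measure theoretic. Erd\H{o}s progressions are produced from ergodic pro-nilfactors in \cite{KMRR} and by Radi\'c \cite{Rad}. Those factors may be much larger than the topological ones. Radi\'c shows that if $X$ is a minimal pro-nilsystem, $(x,y)\in\RP^{[d-1]}$ and $V$ is a neighbourhood of $y$, then $N(x,V)$ contains $B\cup\cdots\cup B^{\oplus d}$ for an infinite $B$. He also shows that this is false for general minimal systems. Theorem C with $p=\id$ proves it whenever $\pi_{d-1}$ is open, for instance in all minimal distal systems.

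Finally, we allow polynomial shifts.

\medskip
\noindent{\bf Theorem D:} {\it Let $P_i(m,n)=L_i(m)+p_i(n)$, $1\le i\le d$, where the $L_i$ are non-zero linear forms on $\Z^k$ and $p_i\in\Z[n_1,\ldots,n_l]$. The following are equivalent.
\begin{enumerate}
\item For $i\ne j$, no non-trivial linear combination of $P_i$ and $P_j$ is constant.
\item Let $(Y_i,T_i)$ be any minimal systems, $y_i\in Y_i$ any points, and $U_i\subset Y_i$ any open sets. If some $(m,n)$ satisfies $T_i^{P_i(m,n)}\pi_\infty(y_i)\in\intt\pi_\infty(U_i)$ for all $i$, then some $(m,n)$ satisfies $T_i^{P_i(m,n)}y_i\in U_i$ for all $i$.
\end{enumerate}}

Qiu's theorem \cite{Qiu} is the case of a single system with $L_i(m)=m$, and it is used in the proof of Theorem D. The proofs of Theorems A, B and C use no earlier saturation theorem.

\subsection{The main ideas of the proofs}

The key lemma of \cite{GHSWY} freezes one coordinate by a suitable element of the acting group, and then uses the description of $\RP^{[r]}$ by recurrence sets from \cite{HSY16}. We borrow this idea. We observe that it needs neither the diagonal nor translation invariance, and that it can be run on the conditional measures of any invariant measure. This brings Theorem A down to pro-nilsystems. There the sharp step comes from a computation with brackets, in the spirit of \cite{Lei10,GT,Alt}.

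For Theorem B we combine Theorem A with a classical idempotent argument. The converse uses Rado's colouring, viewed as an almost automorphic system.

Theorem C is harder. The pro-nilfactor forces the points $x_j$ to lie over a $\tau_d$-orbit closure that may be exceptional, and minimal points need not be dense above it. We use Glasner's relatively invariant measures \cite{G75} to show that an open piece of a fibre can shadow the orbits of a set of points of definite measure. This leaves a pattern in two variables with one arbitrary coordinate, to which our measure lemma applies.

\subsection{The organization of the paper}

Section 2 collects preliminaries, and Section 3 contains the two tools for Theorem A. Theorems A, B, C and D are proved in Sections 4, 5, 6 and 7. Section 8 lists what remains open.

\section{Preliminaries}

\subsection{Minimal systems}

We use the following standard facts; see \cite{Aus,HS}.

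A factor map between minimal systems is \emph{semi-open}: non-empty open sets have images with non-empty interior. Hence preimages of dense sets are dense, and preimages of residual sets are residual. A factor map between minimal distal systems is open. Every point of a distal system is minimal. If $(X,T)$ is minimal and $c\neq0$, then $X$ is a finite union of clopen $T^c$-minimal sets. These statements about factor maps and distality also hold for $\Z^k$-actions.

The semigroup $\beta\Z$ acts on any system by $ux=u\text{-}\lim_gT^gx$. An idempotent ultrafilter contains every $c\Z$ with $c\ne0$, and it acts trivially on distal systems. An idempotent $u$ of $\beta\Z$, or of an enveloping semigroup $E$, is \emph{minimal} if it lies in a minimal left ideal. Equivalently, $u$ is the only idempotent of $uEu$, which is then a group. A point is minimal if and only if it is fixed by a minimal idempotent.

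Let $\pi:X\to Y$ be a factor map of minimal systems. Call $y\in Y$ \emph{$\pi$-regular} if $y\in\pi(U)$ implies $y\in\intt\pi(U)$ for every open $U\subset X$. The set of regular points is invariant. It is also residual, because it contains every point outside the boundaries of the closed sets $\pi(\overline V)$, where $V$ runs through a countable base.

A \emph{box} is a product of open sets.

\begin{lem}\label{residual}
Let the $(Y_i,T_i)$ be minimal, and let $N\subset\prod_iY_i$ be a minimal set for the $L$-action, where the $L_i$ are any non-zero forms.
\begin{enumerate}
\item If each $R_i\subset Y_i$ is residual, then $N\cap\prod_iR_i$ is dense in $N$.
\item If $D_i$ is open and dense in the open set $V_i\subset Y_i$, then $N\cap\prod_iD_i$ is dense in $N\cap\prod_iV_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L_i(\Z^k)=c\Z$. The $i$-th projection is a semi-open map from $N$ onto a clopen $T_i^c$-minimal subset of $Y_i$. This gives (1). For (2) take $R_i=D_i\cup(Y_i\setminus\overline{V_i})$.
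\end{proof}

\subsection{Pro-nilfactors and recurrence sets}

We recall the following from \cite{HKM,SY,DDMSY}. In a minimal system the relations $\RP^{[s]}$ and $\RP^{[\infty]}=\bigcap_s\RP^{[s]}$ are closed invariant equivalence relations, and they contain all proximal pairs. A factor map sends $\RP^{[s]}$ onto $\RP^{[s]}$. The quotient $X_s$ is the maximal $s$-step pro-nilfactor, and $X_\infty$ is an inverse limit of minimal nilsystems. In particular $X_s$ is distal. It is also the maximal $s$-step pro-nilfactor of $X_\infty$, and of any minimal almost one to one extension of $X$. We use the symbol $\pi_s$ for all minimal systems.

Let $\rho:X_\infty\to X_s$ be the natural map, which is open. For open $U\subset X$,
\begin{equation}\label{dense}
\rho(\intt\pi_\infty(U))\ \text{ is open and dense in }\ \intt\pi_s(U).
\end{equation}
To see the density, apply the semi-openness of $\pi_\infty$ to $U\cap\pi_s^{-1}(W)$, where $W\subset\intt\pi_s(U)$ is open and non-empty.

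A set $R\subset\Z$ is a \emph{set of $r$-recurrence} if for every invertible probability preserving transformation $S$, and every set $A$ of positive measure, there is $n\in R$ such that $A\cap S^{-n}A\cap\cdots\cap S^{-rn}A$ has positive measure.

\begin{thm}[{\cite[Theorem 7.2.7]{HSY16}}]\label{HSY}
Let $(X,T)$ be minimal and $r\in\N$. Then $(x,y)\in\RP^{[r]}$ if and only if $N(x,U)$ is a set of $r$-recurrence for every neighbourhood $U$ of $y$.
\end{thm}

Taking products of measure preserving systems shows that if a finite union is a set of $r$-recurrence, then so is one of its members.

\begin{lem}\label{rec}
Let $(X,T)$ be minimal, $U\subset X$ open and $\pi_\infty(x)\in\pi_\infty(U)$. Then $\{n:T^{cn}x\in U\}$ is a set of $r$-recurrence for all $r\in\N$ and $c\neq0$.
\end{lem}

\begin{proof}
By Theorem \ref{HSY}, $N(x,U)$ is a set of $r$-recurrence. Replacing $S$ by $S^{-1}$, we may assume $c>0$. Given $S$ and $A$, form the tower of constant height $c$ over $S$ and place $A$ in its base. A return time to the base is a multiple $cn$ of $c$, and the tower map to the power $cn$ acts on the base as $S^n$. Now apply the recurrence of $N(x,U)$ in the tower.
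\end{proof}

\subsection{Powers of linear forms}

\begin{lem}\label{powers}
If $L_1^t\notin\spn\{L_j^t:j\ge2\}$ with $t\ge1$, then the same holds for every larger exponent. If the forms are pairwise independent, it holds for every $t\ge\max(1,d-1)$.
\end{lem}

\begin{proof}
Suppose $\sum_jc_jL_j^{t+1}=0$ with $c_1\ne0$. Differentiating in a direction $v$ with $L_1(v)\neq0$ gives a relation among the $L_j^t$ that involves $L_1^t$. For the second claim, choose $v_j$ with $L_j(v_j)=0\ne L_1(v_j)$ for $j\geq2$. Differentiating a relation in the directions $v_2,\ldots,v_d$ kills every term but the first, so $c_1=0$.
\end{proof}

\section{Two tools for the proof of Theorem A}

\subsection{Invariant measures}

In the following lemma only the first system has to be minimal. This freedom is needed in Section 6.

\begin{lem}\label{key}
Let $L_1,\ldots,L_d$ be non-zero forms such that $L_1$ is not proportional to any other $L_j$. Let $(Y_1,T_1)$ be minimal, and let $(Y_j,T_j)$, $j\ge2$, be arbitrary systems. Let $\mu$ be a probability measure on $\prod_iY_i$ that is invariant under the $L$-action, and let $U_i\subset Y_i$ be open. If
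$$\mu\big(\pi_\infty^{-1}(\pi_\infty(U_1))\times U_2\times\cdots\times U_d\big)>0,$$
then $\mu(U_1\times\cdots\times U_d)>0$.
\end{lem}

\begin{proof}
Choose $a\in\Z^k$ with $L_1(a)=0$ and $L_j(a)\neq0$ for all $j\ge2$. Choose $v\in\Z^k$ with $c=L_1(v)\ne0$. After multiplying $v$ by a suitable integer and adding a multiple of $a$, we have $L_j(v)=e_jL_j(a)$ for $j\geq2$, with integers $1\le e_j\le r$. Put
$$S=\prod_{j\ge2}T_j^{L_j(a)},\qquad O=U_2\times\cdots\times U_d.$$

Disintegrate $\mu=\int\delta_z\times\mu_z\,d\mu_1(z)$ over $Y_1$. The element $a$ acts as $\id\times S$. So for almost every $z$ the measure $\mu_z$ is $S$-invariant and $\{z\}\times\supp\mu_z\subset\supp\mu$. By hypothesis we can choose such a $z$ with $\pi_\infty(z)\in\pi_\infty(U_1)$ and $\mu_z(O)>0$.

By Lemma \ref{rec} there is $n\in\Z$ with
$$T_1^{cn}z\in U_1\quad\text{and}\quad\mu_z(O\cap S^{-n}O\cap\cdots\cap S^{-rn}O)>0.$$
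Take $y\in\supp\mu_z$ in this intersection. The point $(nv)\cdot(z,y)$ lies in $\supp\mu$, and its first coordinate is $T_1^{cn}z\in U_1$. For $j\ge2$, its coordinate in $Y_j$ equals that of $S^{e_jn}y\in O$, so it lies in $U_j$. Thus the open set $U_1\times O$ meets $\supp\mu$.
\end{proof}

\subsection{Pro-nilsystems}

We need two classical facts about nilmanifolds.

First, every nilsystem embeds in a nilsystem $G/\Gamma$ with $G$ connected and simply connected \cite[\S1.11]{Lei05}. The lattice $\Gamma$ then defines a rational structure on the Lie algebra of $G$.

Second, for such $G/\Gamma$, the orbit closure of the base point under a connected subgroup $F$ is $H\Gamma/\Gamma$, where $H\supset F$ is a connected subgroup with rational Lie algebra. Conversely, such orbits $H\Gamma/\Gamma$ are closed. See \cite{Shah,HK}.

\begin{prop}\label{nil}
Let each $(Y_i,T_i)$ be an inverse limit of minimal nilsystems. Let $s\in\N$ satisfy $L_1^{s+1}\notin\spn\{L_j^{s+1}:j\ge2\}$. If $z\in\prod_iY_i$ and $(z_1,z_1')\in\RP^{[s]}(Y_1)$, then $(z_1',z_2,\ldots,z_d)\in\OL(z)$.
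\end{prop}

\begin{proof}
It is enough to check the conclusion at each stage of the inverse limits. So assume $Y_i\subset G_i/\Gamma_i$, where $G_i$ is connected, simply connected and nilpotent, and $T_i$ is the translation by $\exp A_i$. After conjugating $\Gamma_i$, we may assume that $z_i$ is the base point.

Choose real numbers $\theta_0=1,\theta_1,\ldots,\theta_m$, linearly independent over $\Q$, such that
$$A_i=\sum_\alpha\theta_\alpha A_{i,\alpha}\qquad(1\le i\le d)$$
with rational vectors $A_{i,\alpha}$.

\medskip
\noindent{\bf Step 1.} Let $\mathfrak k$ be the Lie algebra generated by the $A_{1,\alpha}$. Put $K=\exp\mathfrak k$, and let $K_{s+1}$ be the $(s+1)$-st term of its lower central series. Both groups are rational, and $\exp A_1\in K$. Hence $Y_1\subset K/(K\cap\Gamma_1)$.

The image of $Y_1$ in $K/K_{s+1}(K\cap\Gamma_1)$ is an $s$-step nilsystem, so $z_1$ and $z_1'$ have the same image. Therefore $z_1'\in K_{s+1}z_1$.

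\medskip
\noindent{\bf Step 2.} Let $G=\prod_iG_i\times\R^k$ and $\Gamma=\prod_i\Gamma_i\times\Z^k$. For $n\in\R^k$ put
$$A(n)=(L_1(n)A_1,\ldots,L_d(n)A_d,n).$$
These vectors commute. Let $H\Gamma/\Gamma$ be the closure of $\{\exp(A(n))\Gamma:n\in\R^k\}$, where the Lie algebra $\mathfrak h$ of $H$ is rational and contains every $A(n)$.

For $n\in\Z^k$ we have $A(n)=\sum_\alpha\theta_\alpha A_\alpha(n)$, with the rational vectors
$$A_\alpha(n)=(L_1(n)A_{1,\alpha},\ldots,L_d(n)A_{d,\alpha},\delta_{\alpha,0}\,n).$$
Since $\mathfrak h$ is defined by rational linear equations, it contains each $A_\alpha(n)$.

Fix $t\ge s+1$ and indices $\alpha_1,\ldots,\alpha_t$. Put $B_i=[A_{i,\alpha_1},[A_{i,\alpha_2},\ldots,A_{i,\alpha_t}]]$. As $t\ge2$, the corresponding bracket of $A_{\alpha_1}(n),\ldots,A_{\alpha_t}(n)$ is
$$(L_1(n)^tB_1,\ldots,L_d(n)^tB_d,0)\in\mathfrak h.$$
By Lemma \ref{powers}, every linear functional that vanishes on all the vectors $(L_i(n)^t)_i$, $n\in\Z^k$, also vanishes on $(1,0,\ldots,0)$. So the latter vector is a linear combination of the former, and $(B_1,0,\ldots,0)\in\mathfrak h$. The brackets $B_1$ span the Lie algebra of $K_{s+1}$. Hence $K_{s+1}\times\{e\}\subset H$.

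\medskip
\noindent{\bf Step 3.} By Steps 1 and 2, the point $(z_1',z_2,\ldots,z_d,0)$ is a limit of points $\exp(A(n_q))\Gamma$ with $n_q\in\R^k$. The last coordinate shows that $n_q\to0$ modulo $\Z^k$. Replacing $n_q$ by a nearest integer vector does not change the limit, and the proposition follows.
\end{proof}

\section{Proof of Theorem A}

\subsection{Saturation}

\begin{proof}[Proof of the positive part of Theorem A]
Let $N$ and $N_\infty$ be the orbit closures of $(\pi_{s_i}(y_i))_i$ and $(\pi_\infty(y_i))_i$. Both are minimal, by distality. Let $\rho_i$ be the map with $\pi_{s_i}=\rho_i\circ\pi_\infty$, and put $V_i=\intt\pi_\infty(U_i)$.

By hypothesis $N$ meets $\prod_i\intt\pi_{s_i}(U_i)$. By \eqref{dense} and Lemma \ref{residual}(2), it meets $\prod_i\rho_i(V_i)$. Apply Proposition \ref{nil} to each coordinate with $s_i<\infty$. It shows that $N_\infty$ is the full preimage of $N$. So $N_\infty$ meets $\prod_iV_i$.

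Let $\mu$ be an invariant probability measure on $\OL(y)$. Its image on the minimal set $N_\infty$ has full support, so $\mu(\prod_i\pi_\infty^{-1}(V_i))>0$. Applying Lemma \ref{key} to the coordinates one after another gives $\mu(\prod_iU_i)>0$. Thus the orbit of $y$ meets $\prod_iU_i$.

If the maps $\pi_{s_i}$ are open, we have shown that $\OL(y)$ is the full preimage of $N$. The same applies to each point of $\OL(y)$, so this set is minimal.
\end{proof}

\begin{cor}\label{intermediate}
Let $L_i$, $s_i$ and $Y_i$ be as in Theorem A. Suppose that $\pi_{s_i}$ factors through an open factor map $\phi_i:Y_i\to W_i$. Then every minimal set $M\subset\prod_iY_i$ of the $L$-action is $\prod_i\phi_i$-saturated.
\end{cor}

\begin{proof}
Write $\pi=\prod_i\pi_{s_i}$ and $\phi=\prod_i\phi_i$. By Lemma \ref{residual}(1), the points $y\in M$ for which every $\pi_{s_i}(y_i)$ is $\pi_{s_i}$-regular are dense in $M$. For such $y$, Theorem A with $n=0$ shows that $M$ meets every box that meets $\pi^{-1}(\pi(y))$. Hence $\phi^{-1}(\phi(y))\subset\pi^{-1}(\pi(y))\subset M$. As $\phi$ is open, the set of $y$ with $\phi^{-1}(\phi(y))\subset M$ is closed, so it is all of $M$.
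\end{proof}

\subsection{Sharpness}\label{sharp}

Suppose first that $aL_i+bL_j=0$, with $i\ne j$ and non-zero integers $a,b$. Let $(W,S)$ be a non-trivial weakly mixing minimal system. Take $Y_i=(W,S^a)$ and $Y_j=(W,S^{-b})$, and let the other systems be trivial. All these systems are minimal with trivial pro-nilfactors. If $y_i=y_j$, then these two coordinates stay equal along the whole orbit. So the conclusion of Theorem A fails for disjoint non-empty $U_i,U_j$.

Next let $t=s+1$, and suppose that $\sum_jc_jL_j^t=0$ with integers $c_j$ and $c_i\ne0$. For irrational $\beta$, consider the minimal nilsystem
\begin{equation}\label{weyl}
X=\T^t,\qquad T(x_1,\ldots,x_t)=(x_1+t!\beta,\ x_2+x_1,\ \ldots,\ x_t+x_{t-1}).
\end{equation}
It is well known that $\pi_{t-1}$ is the projection to the first $t-1$ coordinates. Let $f(x)=x_t$. Then
$$f(T^nx)=x_t+nx_{t-1}+\cdots+\binom n{t-1}x_1+\binom nt\,t!\beta,$$
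so we can choose $x$ with $f(T^nx)=n^t\beta$ for all $n$. Every $z\in\OL(x^{(d)})$ then satisfies $\sum_jc_jf(z_j)=0$. This identity does not survive moving $z_i$ alone within its $\pi_s$-fibre. So Theorem A fails for $s_i=s$, however the other $s_j$ are chosen. The proof of Theorem A is complete.

\medskip
The failure for proportional forms already occurs at a diagonal point of a single weakly mixing system.

\begin{exam}\label{horo}
Take a closed orientable hyperbolic surface with a closed geodesic of length $\log2$. It gives a cocompact lattice $\Gamma<G=\mathrm{PSL}_2(\R)$ containing $\gamma=\mathrm{diag}(\sqrt2,1/\sqrt2)$. Let $T$ be the translation of $X=G/\Gamma$ by $h=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. This time-one map of the horocycle flow is minimal and mixing, so $X_\infty$ is trivial. But $\gamma h\gamma^{-1}=h^2$, so the point $x=\Gamma$ satisfies $T^{2n}x=\gamma T^nx$. The $\tau_2$-orbit closure of $(x,x)$ is therefore the graph of $\gamma$, and not $X\times X$.
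\end{exam}

\section{Proof of Theorem B}

\subsection{Rado's condition}

For the linear relations among the $L_i$, Rado's columns condition reads as follows.

\medskip
\noindent(R) {\it There are an ordered partition $I_1,\ldots,I_r$ of $\{1,\ldots,d\}$, an integer $c\ge1$ and vectors $v_1,\ldots,v_r\in\Z^k$ such that $L_i(v_l)=c$ for $i\in I_l$, and $L_i(v_l)=0$ for $i\in I_{l+1}\cup\cdots\cup I_r$.}
\medskip

By Rado's theorem, $L$ is partition regular if and only if (R) holds. We also use the colouring from its proof \cite{Rado}, \cite[\S3.3]{GRS}. For a prime $q$, let $\chi(m)\in\{1,\ldots,q-1\}$ be the lowest non-zero $q$-adic digit of $m\ne0$. If (R) fails and $q$ is large, there is no $n$ for which all $L_i(n)$ are non-zero with the same value of $\chi$.

Distinct forms satisfying (R) are pairwise independent. Indeed, two forms in the same block agree at a vector where they do not vanish. Of two forms in different blocks, exactly one vanishes at a suitable $v_l$.

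The next lemma is a dynamical form of the fact that central sets contain solutions of Rado systems \cite{Fur,HS}. We include the short proof.

\begin{lem}\label{diagonal}
If {\rm(R)} holds and $(X,T)$ is minimal, then $x^{(d)}$ is a minimal point of the $L$-action for every $x\in X$.
\end{lem}

\begin{proof}
Let $E\subset E(X)^d$ be the enveloping semigroup of the $L$-action. Take a minimal idempotent $u\in\beta\Z$ with $ux=x$, and write $u$ also for its image in $E(X)$. Since $c\Z\in u$, we may take the limit of the elements $(m/c)v_l$ as $m\to u$. This gives $f_l\in E$ whose coordinates are $u$ on $I_l$ and $\id$ on the later blocks.

We construct idempotents $e_l\in E$ whose coordinates are $u$ on $I_1\cup\cdots\cup I_l$ and $\id$ elsewhere, starting from $e_0=\id$. Given $e=e_{l-1}$, consider
$$\{h\in E: he=h,\ h_i=u\text{ on }I_l,\ h_i=\id\text{ on the later blocks}\}.$$
This is a closed subsemigroup containing $f_le$, so it contains an idempotent $h$. Then $e_l=eh$ is an idempotent. Its coordinates on the earlier blocks are idempotents of $uE(X)u$, so they equal $u$.

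Thus $e_r=(u,\ldots,u)\in E$. It is the only idempotent of $e_rEe_r$, so it is minimal, and it fixes $x^{(d)}$.
\end{proof}

\subsection{Proof of Theorem B}

(1)$\Rightarrow$(2). Let $s=\infty$, or let $s$ be as in the last sentence of the theorem. The forms are pairwise independent, and $\OL(x^{(d)})$ is minimal by Lemma \ref{diagonal}. The maximal $s$-step pro-nilfactor of $X^*$ is $X_s$, and the map onto it factors through the open map $\pi^*$. So Corollary \ref{intermediate} gives the saturation.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Suppose that (R) fails, and take $q$ and $\chi$ as above. Extend $\chi$ by $\chi(0)=1$. Let $W$ be the orbit closure of $\omega=(0,\chi)$ in $\Z_q\times\{1,\ldots,q-1\}^\Z$, under the product of the map $z\mapsto z+1$ and the shift.

If $m\equiv q^a\pmod{q^{a+1}}$, then $\chi(m+j)=\chi(j)$ for all $|j|<q^a$. Hence $W$ is minimal. It is an almost one to one extension of $\Z_q$, since the fibres over $\Z_q\setminus\Z$ are single points.

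Let $W'$ be a non-trivial weakly mixing minimal system. It is disjoint from $W$, so $X=W\times W'$ is minimal. Proximal pairs are dense in $W'\times W'$, so each set $\{w\}\times W'$ lies in a single $\pi_\infty$-fibre.

Consider any diagram as in (3). Fix $a\ne b$ in $W'$, and take $x\in X^*$ with $\sigma^*(x)=(\omega,a)$. Since $\tau^*$ is almost one to one and $\pi^*$ is semi-open, there are points $x_m\to x$ such that $\pi^*(x_m)$ is alone in its $\tau^*$-fibre. Write $\sigma^*(x_m)=(w_m,a_m)$, and choose $x_m'$ with $\sigma^*(x'_m)=(w_m,b)$. Then $x_m$ and $x_m'$ have the same image in $X_\infty$, and hence in $X_\infty^*$. A limit point $x'$ of the $x_m'$ satisfies
$$\pi^*(x')=\pi^*(x),\qquad\sigma^*(x')=(\omega,b).$$

By (3), $(x')^{(d)}\in\OL(x^{(d)})$. So for some $n$, all the points $T^{L_i(n)}(\omega,a)$ are close to $(\omega,b)$. Their $W'$-coordinates differ from $a$, so $L_i(n)\ne0$ for all $i$. Their $W$-coordinates show that $\chi(L_i(n))=1$ for all $i$. This contradicts the choice of $q$. \qed

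\subsection{Generic points}

\begin{cor}\label{generic}
Let $L_1,\ldots,L_d$ be any distinct non-zero forms, and put $L_0=0$. Let $s=\infty$, or let $s\in\N$ be such that the polynomials $(m+L_i(n))^{s+1}$, $0\le i\le d$, are linearly independent. Then in the O-diagram of $\pi_s$, the set $\OL(x^{(d)})$ is $(\pi^*)^{(d)}$-saturated for all $x$ in a dense $G_\delta$ subset of $X^*$.
\end{cor}

\begin{proof}
The forms $m+L_i(n)$ satisfy (R) with a single block. By Theorem B, the set
$$N=\overline{\{(x,n\cdot x^{(d)}):x\in X^*,\ n\in\Z^k\}}$$
is $(\pi^*)^{(d+1)}$-saturated.

For $O$ in a countable base of $(X^*)^d$, let $A_O$ be the open set of those $x$ for which the orbit of $x^{(d)}$ meets $O$. If $(x,y)\in N$ and $y\in O$, then $x\in\overline{A_O}$. So whenever $x$ avoids the boundaries of all the $A_O$, we have $\OL(x^{(d)})=\{y:(x,y)\in N\}$, and this set is saturated.
\end{proof}

For $L_i(n)=in$, the choice $s=\infty$ gives \cite[Theorem A]{GHSWY}. By Lemma \ref{powers} one may also take $s=d-1$ when $d\ge2$, which gives the refinement in \cite{YY}.

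\section{Proof of Theorem C}

Throughout this section $(X,T)$ is minimal, and $x\in X$ and $d\ge2$ are fixed. Write
$$Y=X_\infty,\qquad\pi=\pi_\infty,\qquad z=\pi(x),\qquad\rho:Y\to X_{d-1},\qquad\tau=\tau_d.$$
On tuples, $T^g$ acts diagonally. Put
$$\mathcal E=\overline{\{(p\rho(z),\ldots,p^d\rho(z)):p\in E(X_{d-1})\}},\qquad\Omega=(\rho^{(d)})^{-1}(\mathcal E)\subset Y^d.$$
Replacing $p$ by $T^{\pm1}p$ shows that $\mathcal E$ and $\Omega$ are $\tau$-invariant. By distality, both are unions of $\tau$-minimal sets. For $\eta\in Y^d$ put
$$\xi(\eta)=(z,\eta_1,\ldots,\eta_{d-1}).$$

\subsection{Two lemmas}

\begin{lem}\label{nilstep}
If a box $P=\prod_jP_j\subset Y^d$ meets $\Omega$, then there are $\eta\in\Omega\cap P$ and $g\in\Z$ with $T^g\xi(\eta)\in P$.
\end{lem}

\begin{proof}
Since $\rho$ is open, there are $\eta\in P$ and $p\in E(X_{d-1})$ with $\rho(\eta_j)=p^j\rho(z)$ for all $j$. Put $\eta_0=z$. Approximating $p$ at finitely many points, we find $g_0$ with $T^{g_0}\rho(\eta_j)\in\rho(P_{j+1})$ for $0\le j<d$. Let $M\subset\Omega$ be the $\tau$-orbit closure of $\eta$, a minimal distal system.

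We apply Theorem A to the $d+1$ pairwise independent forms $n$ and $g+jn$, $0\le j<d$, with all steps equal to $d-1$. For the form $n$ we use the system $(M,\tau)$, the point $\eta$ and the open set $M\cap P$. For the form $g+jn$ we use $(Y,T)$, the point $\eta_j$ and the open set $P_{j+1}$. All the factor maps involved are open, so the hypothesis holds at $(g_0,0)$.

We obtain $(g,n)$ with $\tau^n\eta\in P$ and $T^{g+jn}\eta_j\in P_{j+1}$ for $0\le j<d$. The point $\tau^n\eta$ is as required.
\end{proof}

The next lemma is due to Glasner \cite{G75}. We recall its proof.

\begin{lem}\label{rim}
There are a minimal system $Y'$ of probability measures on $X$ and a proximal factor map $\theta:Y'\to Y$ such that each $\nu\in Y'$ is carried by $\pi^{-1}(\theta(\nu))$.
\end{lem}

\begin{proof}
The probability measures carried by a single fibre form a system with a natural factor map $\theta$ onto $Y$. By Zorn's lemma it has a subsystem $Q$ that is minimal among non-empty subsystems with convex $\theta$-fibres.

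Let $\nu,\nu'\in Q$ lie in the same fibre, and let $Z$ be the orbit closure of $(\nu+\nu')/2$. The barycentres of measures on $Z$ that are carried by a single $\theta$-fibre form a subsystem of $Q$ with convex fibres. So they fill $Q$. By Milman's theorem, $Z$ contains an extreme point $e$ of a fibre of $Q$. If $T^{g_m}(\nu+\nu')/2\to e$, then both $T^{g_m}\nu$ and $T^{g_m}\nu'$ tend to $e$. Thus $\theta$ is proximal on $Q$, and any minimal $Y'\subset Q$ will do.
\end{proof}

For open $O\subset X$ and $\delta>0$, put
$$V(O,\delta)=\intt\,\theta(\{\nu\in Y':\nu(O)>\delta\}).$$
Then
\begin{equation}\label{Vdense}
\bigcup_{\delta>0}V(O,\delta)\ \text{ is open and dense in }\ \intt\pi(O).
\end{equation}
Indeed, let $W\subset\intt\pi(O)$ be open and non-empty. Finitely many translates of $O\cap\pi^{-1}(W)$ cover $X$, so some $\nu\in Y'$ gives this set positive mass. Hence for some $\delta>0$ the open set $\{\nu\in Y':\nu(O\cap\pi^{-1}(W))>\delta\}$ is non-empty. Its image under $\theta$ lies in $W$ and has non-empty interior.

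\subsection{The main step}

Let $\Omega_0$ be the set of points of $\Omega$ all of whose coordinates are $\pi$-regular. It is $\tau$-invariant, and by Lemma \ref{residual}(1) it is dense in each $\tau$-minimal subset of $\Omega$. Let $\widetilde\Omega\subset X^d$ be the closure of $(\pi^{(d)})^{-1}(\Omega_0)$.

\begin{prop}\label{step}
Let $O=\prod_jO_j\subset X^d$ be a box that meets $\widetilde\Omega$, and let $m\in\N$. Then there are $y\in O\cap\widetilde\Omega$ and $g>m$ with $T^g(x,y_1,\ldots,y_{d-1})\in O$.
\end{prop}

\begin{proof}
By regularity, the box $P=\prod_j\intt\pi(O_j)$ meets $\Omega$.

\medskip
\noindent{\bf Step 1: choosing a $\tau$-orbit.} By Lemma \ref{nilstep} there are a $\tau$-minimal set $M\subset\Omega$, an integer $g_0$ and a box $P'$ with $\overline{P'}\subset P$, such that
$$K=\{\eta\in M\cap P:T^{g_0}\xi(\eta)\in P'\}$$
is a non-empty open subset of $M$. We shrink $K$ twice, keeping it open and non-empty.

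First, by \eqref{Vdense} and Lemma \ref{residual}(2), we may assume that for some $\delta>0$,
\begin{equation}\label{K1}
\eta_j\in V(O_j,\delta)\qquad(\eta\in K,\ 1\le j\le d).
\end{equation}

Second, each point $\xi(\eta)$ with $\eta\in K$ is minimal for the diagonal action, so it visits $\overline{P'}$ with bounded gaps. Having gaps bounded by a given integer is a closed condition on $\eta$. By Baire's theorem we may assume that for some $\ell\in\N$,
\begin{equation}\label{K2}
\text{for each }\eta\in K,\text{ any }\ell\text{ consecutive integers include a }b\text{ with }T^b\xi(\eta)\in\overline{P'}.
\end{equation}

Now fix $\eta\in K\cap\Omega_0$. The set $R=\{n\in\N:\tau^n\eta\in K\}$ has bounded gaps.

\medskip
\noindent{\bf Step 2: shadowing.} Fix a minimal idempotent $u\in\beta\Z$ that contains all the sets $\{g:g>a\}$, $a\in\Z$. If $\nu,\nu'\in Y'$ lie in the same $\theta$-fibre, then $(u\nu,u\nu')$ is both a minimal point and a proximal pair. Hence $u\nu=u\nu'$.

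For $1\le j<d$, let $\lambda_j$ be the common value of $u\nu$ for $\nu\in\theta^{-1}(\eta_j)$. Since $Y$ is distal, $\lambda_j$ is carried by $\pi^{-1}(\eta_j)$.

Let $n\in R$. By \eqref{K1} there is $\nu_{j,n}\in Y'$ with $\theta(\nu_{j,n})=T^{jn}\eta_j$ and $\nu_{j,n}(O_j)>\delta$. Define the weak$^*$ limit
$$\kappa_{j,n}=u\text{-}\lim_gT^g(\nu_{j,n}|_{O_j}).$$
This measure has mass greater than $\delta$, and $\kappa_{j,n}\le u\nu_{j,n}=T^{jn}\lambda_j$. So the closed set $A_{j,n}=T^{-jn}\supp\kappa_{j,n}$ lies in $\pi^{-1}(\eta_j)$ and satisfies $\lambda_j(A_{j,n})>\delta$.

Thus for each $n\in R$, the set $\prod_{j<d}A_{j,n}$ has measure greater than $\delta^{d-1}$ for the fixed measure $\prod_{j<d}\lambda_j$. By Fatou's lemma there are points $w_1,\ldots,w_{d-1}$ such that
$$R'=\{n\in R:w_j\in A_{j,n}\text{ for }1\le j<d\}$$
has positive upper density. Put $w_0=ux$. Then $\pi^{(d)}(w_0,\ldots,w_{d-1})=\xi(\eta)$.

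\medskip
\noindent{\bf Step 3: a pattern in two variables.} Let $(b,n)\in\Z^2$ act on $\{0,1\}^\Z\times X^d$ as follows. On the first factor it acts by the $n$-th power of the shift. On the copy of $X$ with index $j$, $0\le j<d$, it acts by $T^{b+jn}$. These $d+1$ forms are pairwise independent.

Consider the empirical measures of the point $(1_{R'},w_0,\ldots,w_{d-1})$ over squares $[1,N]^2$, along a sequence of $N$ that realises the upper density of $R'$. Let $\mu$ be a limit point; it is an invariant measure. We have
$$\pi^{(d)}\big((T^{b+jn}w_j)_{0\le j<d}\big)=T^b\xi(\tau^n\eta).$$
So, with $C=\{\zeta\in\{0,1\}^\Z:\zeta(0)=1\}$, property \eqref{K2} gives
$$\mu\big(C\times(\pi^{(d)})^{-1}(\overline{P'})\big)\ge\overline d(R')/\ell>0.$$
Therefore $\mu(C\times(\pi^{(d)})^{-1}(P))>0$. Applying Lemma \ref{key} to the $d$ copies of $X$ in turn, we get $\mu(C\times O)>0$. As $C\times O$ is open, there are $b\in\Z$ and $n\in R'$ with
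\begin{equation}\label{hit}
T^{b+jn}w_j\in O_{j+1}\qquad(0\le j<d).
\end{equation}

\medskip
\noindent{\bf Step 4: undoing the limit.} For $1\le j<d$ we have $T^{jn}w_j\in\supp\kappa_{j,n}$. So \eqref{hit} gives $\kappa_{j,n}(T^{-b}O_{j+1})>0$. The mass of an open set is lower semi-continuous in the measure, hence
$$\{g':\nu_{j,n}(O_j\cap T^{-b-g'}O_{j+1})>0\}\in u.$$
The case $j=0$ of \eqref{hit} gives $\{g':T^{b+g'}x\in O_1\}\in u$. Choose $g'$ in all these sets, so large that $g=b+g'>m$.

For $1\le j<d$ pick $y_j\in O_j\cap T^{-g}O_{j+1}$ with $\pi(y_j)=T^{jn}\eta_j$. Since $\tau^n\eta\in P$, we can also pick $y_d\in O_d$ with $\pi(y_d)=T^{dn}\eta_d$. Then $y\in O$ lies over $\tau^n\eta\in\Omega_0$, so $y\in\widetilde\Omega$. By construction $T^g(x,y_1,\ldots,y_{d-1})\in O$.
\end{proof}

\subsection{Proof of Theorem C}

For $m\in\N$, let $G_m$ be the set of $y\in\widetilde\Omega$ such that $T^g(x,y_1,\ldots,y_{d-1})$ is at distance less than $1/m$ from $y$ for some $g>m$. This set is open in $\widetilde\Omega$. It is dense, by Proposition \ref{step} applied to small boxes. So $(x,y_1,\ldots,y_d)$ is an Erd\H{o}s progression for all $y$ in a dense $G_\delta$ subset of $\widetilde\Omega$.

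By hypothesis, some $\tau$-minimal subset of $\mathcal E$ meets $\prod_j\intt\pi_{d-1}(U_j)$. By \eqref{dense} and Lemma \ref{residual}(2), it meets $\prod_j\rho(\intt\pi(U_j))$. Hence $\Omega$, and therefore $\Omega_0$, meets $\prod_j\intt\pi(U_j)$. So $\widetilde\Omega$ meets $\prod_jU_j$. This gives an Erd\H{o}s progression $(x_0,\ldots,x_d)$ with $x_0=x$ and $x_j\in U_j$ for $1\le j\le d$.

We extract $B$ as in \cite{KMRR}. Put $U_0=X$. We choose $b_1<b_2<\cdots$ so that
$$T^{\sum_{b\in F}b}x_j\in U_{j+|F|}$$
for all sets $F$ of chosen elements and all $j\ge0$ with $j+|F|\le d$. This holds at the start, when $F=\emptyset$. At each stage the new requirements only ask that $T^bx_j$ lie in a certain neighbourhood of $x_{j+1}$, for $0\le j<d$. So a late enough term $b$ of the sequence $(g_m)$ will do. The case $j=0$ gives $B^{\oplus i}\subset N(x,U_i)$ for $1\le i\le d$.

If $p\in E(X)$ is a cluster point of $(T^{g_m})$, then $x_j=p^jx$. So when $\pi_{d-1}$ is open, the tuples $(px,\ldots,p^dx)$ are dense in $(\pi_{d-1}^{(d)})^{-1}(\mathcal E)$. They clearly all lie in this set, which proves the saturation.

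Finally, take the system \eqref{weyl} with $t=d-1$. The map $n\mapsto f(T^nx)$ is a polynomial of degree $d-1$, so
$$\sum_{\epsilon\in\{0,1\}^d}(-1)^{|\epsilon|}f(T^{\epsilon\cdot b}x)=0\qquad(b\in\Z^d).$$
Letting $T^{b_d},\ldots,T^{b_1}$ tend to $p$ one after another gives $\sum_{j=0}^d(-1)^j\binom djf(p^jx)=0$. Thus $f(p^dx)$ is determined by the other coordinates. So the closure is not saturated over $X_{d-2}$, where $X_0$ is the trivial system. \qed

\section{Proof of Theorem D}

We use Qiu's theorem in the form given in \cite[Theorem 1.1]{GKLMRR}.

\begin{thm}[{\cite[Theorem B]{Qiu}}]\label{Qiu}
Let $(M,S)$ be minimal and let $W_1,\ldots,W_d\subset M$ be non-empty open sets. Let $r_1,\ldots,r_d\in\Z[n]$ have non-constant pairwise differences. If $\bigcap_iS^{-r_i(n)}\intt\pi_\infty(W_i)\ne\emptyset$ for some $n$, then $\bigcap_iS^{-r_i(n)}W_i\ne\emptyset$ for some $n$.
\end{thm}

\begin{proof}[Proof of Theorem D]
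Suppose that $aP_i+bP_j=c$ is constant, with $i\ne j$ and integers $a,b$ not both zero. Then both are non-zero. The first example of Subsection \ref{sharp}, with $y_j=S^cy_i$, shows that (2) fails.

Now assume (1). Translating $(m,n)$ and moving each $y_i$ along its orbit, we may assume that $p_i(0)=0$ and $\pi_\infty(y_i)\in\intt\pi_\infty(U_i)$ for all $i$. Whenever $L_j=\lambda L_i$ with $i\ne j$, the polynomial $p_j-\lambda p_i$ is non-zero. Restricting $n$ to a line through $0$ on which none of these polynomials vanishes identically, we may assume $l=1$.

\medskip
\noindent{\bf Step 1.} Choose $v\in\Z^k$ with $L_i(v)\ne0$ for all $i$. For $w\in\Z^k$ put
$$r_i(n)=P_i(nw,n)/L_i(v).$$
If $L_i$ and $L_j$ are proportional and $i\ne j$, then $r_i\neq r_j$ by (1). If they are independent, then the linear coefficient of $r_i-r_j$ is a non-constant affine function of $w$. So we can fix $w$ for which the $r_i$ are distinct. They vanish at $0$. For a suitable $Q\in\N$, the polynomials $r_i(Qn)$ have integer coefficients.

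\medskip
\noindent{\bf Step 2.} Let $Z$ be a minimal subset of $\OL(y)$. By distality, its image under $\prod_i\pi_\infty$ contains $(\pi_\infty(y_i))_i$. Let $S$ be the action of $v$. The $\Z^k$-translates of an $S$-minimal point of $Z$ are $S$-minimal, and they are dense in $Z$. So there is an $S$-minimal set $M\subset Z$ for which
$$O=\{z\in M:\pi_\infty(z_i)\in\intt\pi_\infty(U_i)\text{ for all }i\}$$
is a non-empty open subset of $M$. Put $W_i=\{z\in M:z_i\in U_i\}$.

We claim that $\pi_\infty(O)\subset\pi_\infty(W_i)$ in the pro-nilfactor of $(M,S)$. Let $z\in O$. Choose an open set $U$ with $\overline U\subset U_i$ and $\pi_\infty(z_i)\in\pi_\infty(U)$, and put $F=\{z'\in M:z_i'\in\overline U\}$. By Lemma \ref{rec}, $\{n:S^nz\in F\}$ is a set of $r$-recurrence for every $r$.

Suppose that each point of $F$ had a neighbourhood $W$ for which $\{n:S^nz\in W\}$ fails to be a set of $r$-recurrence for some $r$. Finitely many such neighbourhoods cover the compact set $F$, and taking the largest of their values of $r$ gives a contradiction. So by Theorem \ref{HSY}, some $z'\in F\subset W_i$ satisfies $(z,z')\in\RP^{[\infty]}(M,S)$. This proves the claim.

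\medskip
\noindent{\bf Step 3.} The non-empty open set $\intt\pi_\infty(O)$ lies in every $\intt\pi_\infty(W_i)$. So the hypothesis of Theorem \ref{Qiu} holds at $n=0$ for the polynomials $r_i(Qn)$. We obtain $z\in M$ and $n\in Q\Z$ with $S^{r_i(n)}z\in W_i$, that is,
$$T_i^{P_i(nw,n)}z_i\in U_i\qquad(1\le i\le d).$$
Since $z\in\OL(y)$, there is $m\in\Z^k$ with $T_i^{P_i(m+nw,n)}y_i\in U_i$ for all $i$.
\end{proof}

\section{Some questions}

Theorems A and B settle Question 1 for linear patterns. For polynomial patterns our answer is partial. Theorem D needs a block of variables in which every $P_i$ is a non-zero linear form with constant coefficients, and it gives no bound on the step.

\medskip
\noindent{\bf Question 3:} {\it For which polynomial maps $P:\Z^k\to\Z^d$ does statement {\rm(2)} of Theorem D hold, and what is then the optimal step? In particular, does it hold for $(m,n,mn)$?}
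\medskip

Theorem C concerns sums of distinct elements, all with coefficient $1$.

\medskip
\noindent{\bf Question 4:} {\it For which finite families of infinite patterns
$$\{a_1b_1+\cdots+a_rb_r:b_1<\cdots<b_r\in B\},$$
with fixed non-zero integers $a_1,\ldots,a_r$, is the maximal pro-nilfactor characteristic at every point?}

\end{document}
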